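\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\title{The Torelli problem for Laurent polynomials
with non-negative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

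\begin{document}

\maketitle

\begin{abstract}
We study how far a Laurent polynomial with non-negative
coefficients is determined by its period, the sequence of the
constant terms of its powers. We show that it is not determined
up to birational changes of variables, even if its exponents
generate the lattice: for every $n \geq 3$ we give
$\lfloor n/3 \rfloor +1$ pairwise inequivalent polynomials in
$n$ variables with the same period. For $n=3$ they give two
mirrors of one smooth Fano threefold. Moreover, by integrating
along a Lefschetz thimble, we prove in every dimension that the
period leaves only finitely many possibilities for a polynomial
which is non-degenerate or has a centrally symmetric Newton
polytope.
\end{abstract}

\section{Introduction}\label{sec:1}

The period of a Laurent polynomial $f$ in $n$ variables is the
sequence $c_k(f)=\CT(f^k)$ $(k \geq 0)$ of the constant terms of
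its powers. In mirror symmetry it is the invariant by which $f$
is matched with a Fano variety (see \cite{CCGK} and \cite{Pr}).
If the coefficients of $f$ form a probability distribution, it is
the sequence of the return probabilities of a random walk on
$\ZZ^n$. The period is preserved by the birational changes of
variables called mutations (see \cite{GU} and \cite{ACGK}). The
Torelli problem asks for the converse: do two Laurent polynomials
with the same period always differ by mutations, or at least by
some birational change of variables? To exclude trivial examples
such as $f(z)$ and $f(z^2)$, one requires that the exponents
generate $\ZZ^n$ and that the origin be an interior point of the
Newton polytope. Several positive results are known.
Akhtar-Coates-Galkin-Kasprzyk \cite{ACGK} showed that Minkowski
polynomials in three variables with the same period are connected
by mutations. In one variable, Zhou \cite{Zhou} proved that
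symmetric walks are determined by their return probabilities, and
Larsen \cite{Larsen} proved the same for most walks of mean zero.
The reconstruction of walks in higher dimensions is studied by
Belmans-Galkin-Mukhopadhyay \cite{BGM}. In this paper, we show
that the answer to the Torelli problem is negative in every
dimension $n \geq 3$, even for polynomials with non-negative
integer coefficients and reflexive Newton polytopes. Set
$[x]=(1+x)^2/x$. Our basic pair is
\begin{equation}\label{PAIR}
A=\frac{[x][y]}{z}+(z+4)(1+x), \qquad
B=\frac{([x]+z)([y]+z)}{z}.
\end{equation}
The periods of $A-4$ and $B-4$ both give the regularized quantum
period of a smooth divisor of multidegree $(1,1,1,1)$ in
$(\PP^1)^4$, but no birational map transforms $A$ into $B$. More
generally, in Theorem \ref{Main} we obtain
$\lfloor n/3 \rfloor +1$ pairwise inequivalent polynomials in $n$
variables with one period. The equality of the periods follows
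from classical formulas for Legendre polynomials. To distinguish
the polynomials we use a relative form of the unramified
cohomology of Colliot-Th\'el\`ene-Ojanguren \cite{CTO}, which
extends the invariant of Artin-Mumford \cite{AM}. Then in Section
\ref{sec:5} we prove two finiteness theorems in arbitrary
dimension. Up to monomial changes and rescalings of the variables,
only finitely many polynomials with non-negative coefficients and
a given period have a centrally symmetric Newton polytope (Theorem
\ref{SYM}), and only finitely many are non-degenerate in the sense
of Kouchnirenko (Theorem \ref{FIN}). No bound on the degree or on
the number of terms is assumed. For the proof we compare the
integrals of $e^{-\lambda f}$ over the compact torus and over the
Lefschetz thimble $\RR_{>0}^n$. In one variable, a comparison of
the two corresponding asymptotic expansions is made in
\cite[Section 2]{Larsen}. The role of the polar polytope in the
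asymptotics of integrals over the positive real locus is familiar
from the Gamma conjecture (see \cite{AGIS}), and for the period
of the mirror of $\PP^2$ the area of the polar polygon is studied
in \cite[Section 3]{LT}. Our main new point here is Proposition
\ref{DEN}, by which the period of a non-degenerate polynomial
also bounds the denominators of the vertices of the polar
polytope.

\section{Duistermaat-van der Kallen's theorem}\label{sec:2}

We begin by fixing the terminology and recalling what is known
when the Newton polytope is prescribed. Let $T=(\CC^*)^n_z$. For a
Laurent polynomial $f=\sum_m f_m z^m$ on $T$, its exponents are
the $m \in \ZZ^n$ with $f_m \neq 0$. Their convex hull
$\Delta=\Delta(f) \subset \RR^n$ is the Newton polytope of $f$.

\begin{definition}\label{ADM}
We say that $f$ is admissible if its coefficients are
non-negative real numbers, its exponents generate the group
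$\ZZ^n$, and $0 \in \Int \Delta(f)$.
\end{definition}

\begin{definition}
Two Laurent polynomials $f$ and $g$ on $T$ are birationally
equivalent if there is a birational map $\varphi$ from $T$ to
itself such that $g=f \circ \varphi$. They are monomially
equivalent if $\varphi$ can be taken in the group
$GL_n(\ZZ) \ltimes \RR_{>0}^n$ of monomial changes and positive
rescalings of the variables.
\end{definition}

Note that we do not require $\varphi$ to preserve a volume form.
Polynomials connected by mutations are in particular birationally
equivalent.

\begin{theorem}\label{DVK}
(Duistermaat-van der Kallen \cite{DK}) If a complex Laurent
polynomial $f$ satisfies $c_k(f)=0$ for all $k \geq 1$, then
$0 \notin \Delta(f)$.
\end{theorem}

The next proposition is a standard consequence of this theorem
and of Hilbert's argument on the null cone. We denote by $\Vol$
the Euclidean volume in $\RR^n$, and by
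\begin{equation}
\Delta^{\circ}=\{ x \in \RR^n \ | \ \langle m,x \rangle \leq 1
\ \text{for all} \ m \in \Delta \}
\end{equation}
the polar polytope of $\Delta$.

\begin{proposition}\label{FIX}
Fix $n$, $N \in \ZZ_{>0}$, $C>0$ and a sequence $(c_k)$. Up to
monomial equivalence there are only finitely many admissible $f$
in $n$ variables with period $(c_k)$ such that $\Delta(f)$ or
$N \Delta(f)^{\circ}$ is a lattice polytope of volume at most $C$.
\end{proposition}

\begin{proof}
By Lagarias-Ziegler \cite{LZ}, there are finitely many
$n$-dimensional lattice polytopes of volume at most $C$ up to
$GL_n(\ZZ)$ and lattice translations. Each has finitely many
interior lattice points, and $\Delta^{\circ}$ determines $\Delta$.
So we may fix $\Delta=\Delta(f)$.

Let $V$ be the space of complex Laurent polynomials with exponents
in $\Delta$, and $R=\CC[V]^T$ the graded ring of invariants under
rescaling. By Theorem \ref{DVK}, the homogeneous elements
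$c_k(\cdot) \in R$ $(k \geq 1)$ vanish simultaneously only at the
vertex of $\Spec R$. Hence $R$ is a finite module over the
subalgebra generated by finitely many of them, and only finitely
many points of $\Spec R$ have the given period. Each point lies
under a unique closed $T$-orbit in $V$, and the orbit of $f$ is
closed since $0 \in \Int \Delta(f)$. Finally, if $f$ and
$g(z)=f(sz)$ $(s \in T)$ both have non-negative coefficients, we
may replace $s$ by $(|s_1|, \ldots, |s_n|)$.
\end{proof}

\section{Unramified cohomology groups}\label{sec:3}

In this section, we recall some facts on Galois cohomology and use
them to attach a birational invariant to a Laurent polynomial. For
these facts we refer to \cite{CTO} and \cite[Part 1]{GMS}. All
fields contain $\CC$, so that $-1$ is a square. All valuations are
discrete of rank one and trivial on $\CC$.

For a field $K$ set $H^j(K)=H^j(K,\ZZ/2)$. The symbol
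$(a_1, \ldots, a_j) \in H^j(K)$ is the cup product of the classes
of $a_i \in K^*$ in $H^1(K)=K^*/K^{*2}$. It is multilinear and
symmetric, and it vanishes if two entries are equal. We have
$(x,y)=0$ if and only if the quadratic form $X^2+yY^2+xyZ^2$ has a
non-trivial zero over $K$. A valuation $\nu$ of $K$ with
completion $K_{\nu}$ and residue field $\kappa$ has a residue map
\begin{equation}
\partial_{\nu}: H^j(K) \longrightarrow H^j(K_{\nu})
\longrightarrow H^{j-1}(\kappa).
\end{equation}
It kills symbols of units. If $q$ is a uniformizer and
$a_2, \ldots, a_j$ are units, it sends $(q,a_2, \ldots, a_j)$ to
the symbol of the residue classes of $a_2, \ldots, a_j$.

From now on let $K=\CC(T)$. For a set $S$ of coordinates of $T$,
denote by $(S) \in H^{|S|}(K)$ the symbol formed by its elements.
Taking iterated residues, we see that the classes $(S)$ are
linearly independent over $\ZZ/2$.

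\begin{lemma}\label{TOR}
A class in $H^j(K)$ whose residues along all prime divisors of $T$
vanish is a sum of symbols $(S)$.
\end{lemma}

\begin{proof}
Write $T=T' \times \CC^*_p$ and $K'=\CC(T')$. By Faddeev's exact
sequence, a class in $H^j(K'(p))$ with no residue at any closed
point of the affine line over $K'$ comes from $H^j(K')$. So our
class has the form $\beta+(p) \cup \beta'$ with
$\beta, \beta' \in H^*(K')$. For a prime divisor $D \subset T'$,
its residue along $D \times \CC^*$ is
$\partial_D \beta+(p) \cup \partial_D \beta'$. This vanishes only
if $\partial_D \beta=\partial_D \beta'=0$. The assertion follows by
induction on $n$.
\end{proof}

\begin{definition}
For a Laurent polynomial $f$ on $T$ we set
\begin{equation}
H^j_{\rm nr}(f)=\{ \alpha \in H^j(K) \ | \
\partial_{\nu} \alpha=0 \ \text{for every valuation} \ \nu
\ \text{with} \ \nu(f) \geq 0 \}.
\end{equation}
The level $\ell(f)$ of $f$ is the infimum of the integers $j>0$
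such that $H^j_{\rm nr}(f) \neq 0$.
\end{definition}

The definition involves only the field $K$ and its element $f$.
Hence birationally equivalent polynomials have the same level.
Since $f$ is regular on $T$, Lemma \ref{TOR} applies to every
element of $H^j_{\rm nr}(f)$. To produce such elements we shall
use the following well-known lemma.

\begin{lemma}\label{NOC}
Let $\nu$ be a valuation of $K$.
\par \noindent (i) If $a,b \in K^*$ and $a/b$ is not a square in
$K_{\nu}$, then $\nu(a \pm b)=\min \{ \nu(a), \nu(b) \}$. In
particular, if $a$ is not a square in $K_{\nu}$, then
$\nu((1 \pm a)^2/a)=-|\nu(a)|$.
\par \noindent (ii) If $(x,y) \neq 0$ in $H^2(K_{\nu})$, then for
all $X,Y,Z \in K^*$ we have
\begin{equation}
\nu(X^2+yY^2+xyZ^2)=\min \{ \nu(X^2), \nu(yY^2), \nu(xyZ^2) \}.
\end{equation}
\end{lemma}

\begin{proof}
By Hensel's lemma, $1-\varepsilon$ is a square in $K_{\nu}$
whenever $\nu(\varepsilon)>0$. This gives (i). In (ii), let $s$ be
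a term of the smallest valuation, and suppose that the sum is
$s \varepsilon$ with $\nu(\varepsilon)>0$. Multiplying the variable
in the term $s$ by $\sqrt{1-\varepsilon}$, we get a non-trivial
zero of the quadratic form over $K_{\nu}$. This contradicts
$(x,y) \neq 0$.
\end{proof}

\section{A construction of inequivalent polynomials with the
same period}\label{sec:4}

Let $A$ and $B$ be the polynomials in \eqref{PAIR}. They have
non-negative integer coefficients and constant term $4$. Among the
exponents of each are $(1,0,0)$, $(0,0,1)$ and $(0,1,-1)$, which
generate $\ZZ^3$. Their Newton polytopes are
\begin{align}
\Delta(A) &= \{ m_1 \leq 1, \ -m_3 \leq 1, \
\pm 2m_2+m_3 \leq 1, \ -2m_1+m_3 \leq 1 \}, \\
\Delta(B) &= \{ \pm m_1 \leq 1, \ \pm m_2 \leq 1, \ -m_3 \leq 1, \
\pm m_1 \pm m_2+m_3 \leq 1 \}.
\end{align}
So $A$ and $B$ are admissible and their Newton polytopes are
reflexive.

\begin{lemma}\label{PER}
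For every $k \geq 0$, both $c_k(A)$ and $c_k(B)$ are equal to the
Domb number
\begin{equation}\label{DOMB}
D_k=\sum_{j=0}^k \binom{k}{j}^2 \binom{2j}{j} \binom{2k-2j}{k-j}.
\end{equation}
\end{lemma}

\begin{proof}
The equality $c_k(B)=D_k$ follows from the binomial theorem and
$\CT([x]^j)=\binom{2j}{j}$. It remains to show that $(zA)^k$ and
$(zB)^k$ have the same constant term with respect to $x$ and $y$.
These constant terms are polynomials in $z$, so we may assume that
$z>0$. For the Legendre polynomial $P_k$, Laplace's integral, the
addition theorem and Murphy's formula (see \cite[Chapter XV]{WW})
give
\begin{align}
P_k(\xi) &= \CT_x \Bigl( \xi+\sqrt{\xi^2-1} \,
\frac{x+x^{-1}}{2} \Bigr)^k, \label{L1} \\
P_k(\xi)^2 &= \CT_y \, P_k \Bigl( \xi^2+(\xi^2-1)
\frac{y+y^{-1}}{2} \Bigr), \label{L2} \\
P_k(1+2v) &= \sum_{j=0}^k \binom{k}{j} \binom{k+j}{j} v^j.
\label{L3}
\end{align}
Set $d=z(z+4)$ and $\xi=(z+2)/\sqrt{d}$, so that $\xi^2-1=4/d$. By
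\eqref{L1} we have $\CT_x([x]+z)^k=d^{k/2}P_k(\xi)$. Then
\eqref{L2} yields
\begin{equation}
\CT_{x,y}(zB)^k=d^k P_k(\xi)^2=\CT_y \, d^k P_k(1+2[y]/d).
\end{equation}
On the other hand $zA=[x][y]+d(1+x)$, and by \eqref{L3}
\begin{equation}
\CT_x(zA)^k=\sum_{j=0}^k \binom{k}{j} \binom{k+j}{j}
[y]^j d^{k-j}=d^k P_k(1+2[y]/d).
\end{equation}
Taking the constant term in $y$ proves the lemma.
\end{proof}

The binomial sum for $D_k$ obtained by expanding $A^k$ is known.
It is equivalent to a transformation formula of Rogers
\cite{Rogers}.

Now let $n \geq 3$ and write $n=3r+s$ with $0 \leq s \leq 2$. We
name the coordinates of $T$ as $x_i,y_i,z_i$ $(1 \leq i \leq r)$
and $w_h$ $(1 \leq h \leq s)$. For $0 \leq a \leq r$ set
\begin{equation}
F_a=\prod_{i \leq a} A(x_i,y_i,z_i)
\prod_{i>a} B(x_i,y_i,z_i) \prod_{h=1}^s [w_h].
\end{equation}
Every factor is admissible in its own variables and has a positive
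constant term. Hence $F_a$ is admissible. Its Newton polytope is a
product of reflexive polytopes, and so is reflexive.

\begin{theorem}\label{Main}
For $0 \leq a \leq r$ we have
\begin{equation}
c_k(F_a)=D_k^r \binom{2k}{k}^s \quad (k \geq 0),
\qquad \ell(F_a)=n-a.
\end{equation}
In particular, the $\lfloor n/3 \rfloor+1$ admissible Laurent
polynomials $F_0, \ldots, F_r$ have the same period, and no two of
them are birationally equivalent.
\end{theorem}

\begin{proof}
The formula for the period follows from Lemma \ref{PER}, because
the factors of $F_a$ involve disjoint sets of variables. Let $S_a$
be the set of all coordinates other than $z_1, \ldots, z_a$. It has
$n-a$ elements.

First we prove that $(S_a) \in H^{n-a}_{\rm nr}(F_a)$, which gives
$\ell(F_a) \leq n-a$. Let $\nu$ be a valuation with
$\nu(F_a) \geq 0$. If $(S_a)$ vanishes over $K_{\nu}$, its residue
is zero. So assume that it does not. Then the elements of $S_a$
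are linearly independent in $K_{\nu}^*/K_{\nu}^{*2}$, and
$(x_i,y_i) \neq 0$ over $K_{\nu}$ for all $i$. We claim that every
factor of $F_a$ has valuation at most $0$, and that equality holds
only if those of its variables which belong to $S_a$ are units. We
drop the indices.

For the factor $[w]$, Lemma \ref{NOC} (i) gives
$\nu([w])=-|\nu(w)|$. For a factor $B$, none of $x$, $y$, $xz$, $yz$
is a square in $K_{\nu}$, and the same lemma gives
\begin{equation}
\nu(B)=\min \{ -|\nu(x)|, \nu(z) \}
+\min \{ -|\nu(y)|, \nu(z) \}-\nu(z).
\end{equation}
This is negative if $\nu(z) \neq 0$, and is equal to
$-|\nu(x)|-|\nu(y)|$ if $\nu(z)=0$. For a factor $A$ we use the
identity
\begin{equation}\label{KEY}
A=\frac{1+x}{z} \left\{ (z+2)^2+\frac{(1-y)^2}{y}
+\frac{(1+y)^2}{xy} \right\}.
\end{equation}
By Lemma \ref{NOC} we have $\nu(1+x)=\min \{ 0, \nu(x) \}$, and the
expression in braces has valuation
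\begin{equation}
\min \{ 2\nu(z+2), \ -|\nu(y)|, \ -|\nu(y)|-\nu(x) \}.
\end{equation}
It follows that
\begin{equation}
\nu(A) \leq \min \{ 2\nu(z+2), \ -|\nu(x)|-|\nu(y)| \}-\nu(z).
\end{equation}
If $\nu(z)<0$, then $\nu(z+2)=\nu(z)$ and $\nu(A) \leq \nu(z)<0$. If
$\nu(z) \geq 0$, then $\nu(A) \leq -|\nu(x)|-|\nu(y)|$. This proves
the claim. Since $\nu(F_a) \geq 0$, all elements of $S_a$ must be
units, and hence $\partial_{\nu}(S_a)=0$.

\medskip \par
Next we prove that $\ell(F_a) \geq n-a$. Let $j>0$ and
$0 \neq \alpha \in H^j_{\rm nr}(F_a)$. By Lemma \ref{TOR} we can
write $\alpha=\sum_{S \in \mathcal{S}}(S)$ for a non-empty family
$\mathcal{S}$ of sets of $j$ coordinates. It suffices to show that
every $S \in \mathcal{S}$ contains $S_a$.

Let $p$ and $q$ be two distinct coordinates, and let $e$ be a
non-zero rational function of the remaining ones. Define
$u \in K$ by
\begin{equation}\label{SUB}
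p=e+qu.
\end{equation}
Then $K$ is the field of rational functions in $u$ and the
coordinates other than $p$. Let $\nu$ be the order of vanishing in
$q$ with respect to these variables. All coordinates other than
$q$ are units for $\nu$, and $p/e$ is a square in $K_{\nu}$. The
symbols $(S)$ with $q \notin S$ have residue zero, while those
with $q \in S$ and $p \notin S$ have linearly independent
residues. Therefore we have the following rule.
\begin{quote}
$(*)$ Suppose that $\nu(F_a) \geq 0$, and that $(S)$ vanishes over
$K_{\nu}$ for every $S \in \mathcal{S}$ containing $p$. Then every
$S \in \mathcal{S}$ which contains $q$ also contains $p$.
\end{quote}
If $e=-1$, then $p$ is a square in $K_{\nu}$, so the second
hypothesis is automatic. Note also that each variable occurs in
$F_a$ only with exponents $-1$, $0$, $1$. We apply $(*)$ four times.

(1) Let $p$ be one of the $w_h$ or one of $x_1, \ldots, x_a$. Take
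any $q \neq p$ and $e=-1$. Since $F_a$ is divisible by $1+p=qu$, we
have $\nu(F_a) \geq 0$. As the sets $S \in \mathcal{S}$ are
non-empty, all of them contain $p$.

(2) For $i \leq a$ take $p=y_i$, $q=x_i$ and $e=-1$. Then
$\nu([x_i][y_i])=1$, so that $\nu(F_a) \geq 0$. By (1), every
$S \in \mathcal{S}$ contains $y_i$.

(3) For $i>a$ take $p=x_i$, $q=z_i$ and $e=-1$. Then
$\nu([x_i]+z_i)=1$, so that $\nu(F_a) \geq 0$. Hence every
$S \in \mathcal{S}$ containing $z_i$ contains $x_i$. By symmetry it
also contains $y_i$.

(4) For $i>a$ take $p=z_i$, any $q \notin \{ y_i,z_i \}$, and
$e=-[y_i]$. Since $F_a$ is divisible by $[y_i]+z_i=qu$, we have
$\nu(F_a) \geq 0$. Moreover $z_i/y_i$ is a square in $K_{\nu}$, so
that $(y_i,z_i)=0$ over $K_{\nu}$. By (3), the second hypothesis of
$(*)$ holds. The case $q=y_i$ is treated in the same way with
$e=-[x_i]$. Hence every $S \in \mathcal{S}$ contains $z_i$, and by
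(3) also $x_i$ and $y_i$.

Thus every $S \in \mathcal{S}$ contains $S_a$, and $j \geq n-a$.
\end{proof}

\begin{example}
Assume that $n=3$, so that $F_0=B$ and $F_1=A$. Their common period
begins with $1,4,28,256$.
\par \noindent (i) Let $X \subset (\PP^1)^4$ be a smooth divisor of
multidegree $(1,1,1,1)$. By \cite{CCGK} its quantum period is
\begin{equation}
e^{-4t} \sum_{k_1, \ldots, k_4 \geq 0}
\frac{(k_1+ \cdots +k_4)!}{(k_1! \cdots k_4!)^2}
t^{k_1+ \cdots +k_4}
=e^{-4t} \sum_{k \geq 0} D_k \frac{t^k}{k!}.
\end{equation}
So $A-4$ and $B-4$ both satisfy the period condition for a mirror
of the Fano threefold $X$, but they are not birationally
equivalent.
\par \noindent (ii) The polynomials $A(x/3,y,4z)/16$ and
$B(x,y,4z)/16$ define two random walks of mean zero on $\ZZ^3$.
They have the same return probabilities and are not connected by
mutations.
\end{example}

\begin{remark}
The facet $m_1=1$ of $\Delta(A)$ is a Minkowski indecomposable
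triangle with an interior lattice point. Hence $A-4$ is not a
Minkowski polynomial, and Theorem \ref{Main} does not conflict with
\cite{ACGK}. We make no claim on the Torelli problem restricted to
the rigid maximally mutable polynomials of \cite{CKPT}. We also do
not know whether a pair like \eqref{PAIR} exists in two variables.
\end{remark}

\section{Finiteness theorems}\label{sec:5}

In this section, we bound the Newton polytope of an admissible
Laurent polynomial $f$ in terms of its period, under either of two
hypotheses. Some hypothesis is necessary. Indeed, the mutations of
$x+y+1/(xy)$ have infinitely many inequivalent Newton polygons,
indexed by the Markov triples (see \cite{GU}, and \cite{GHKK} for
the positivity of their coefficients).

\subsection{Preliminary results}

We return to the coordinates $z=(z_1, \ldots, z_n)$ and set
$\omega=\frac{dz_1}{z_1} \wedge \cdots \wedge \frac{dz_n}{z_n}$. The
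function $\Phi(x)=f(e^{x_1}, \ldots, e^{x_n})$ on $\RR^n$ is proper
and has a positive definite Hessian. After a positive rescaling of
$z$, we may assume that its unique critical point is $x=0$. Set
$t_0=\Phi(0)$. For a Laurent polynomial $\phi$ define
\begin{equation}
v_{\phi}(t)=\int_{\{ \Phi \leq t \}} \phi(e^x) \, dx
\qquad (t \geq t_0).
\end{equation}
For $m \in \ZZ^n$ set
$\deg(m)=\max_{x \in \Delta^{\circ}} \langle m,x \rangle$.

\begin{lemma}\label{VOL}
(i) The function $v_{\phi}$ is real analytic on $(t_0,\infty)$, and
near $t_0$ it has a convergent expansion
\begin{equation}\label{EXP}
v_{\phi}(t)=\sum_{j \geq 0} a_j(\phi)
\frac{(t-t_0)^{n/2+j}}{\Gamma(n/2+j+1)}.
\end{equation}
Moreover $a_0(1)>0$.
\par \noindent (ii) As $t \to \infty$ we have
$v_1(t)/(\log t)^n \to \Vol(\Delta^{\circ})$ and
$\log v_{z^m}(t)/\log t \to \deg(m)$.
\end{lemma}

\begin{proof}
The radial derivative of $\Phi$ is positive outside the origin. So
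in polar coordinates the boundary of $\{ \Phi \leq t \}$ is given
by a real analytic function of the direction and of $t>t_0$. This
proves the analyticity. For \eqref{EXP}, take real analytic Morse
coordinates $u$ with $\Phi=t_0+|u|^2$, and integrate the Taylor
series of the integrand over the ball $|u|^2 \leq t-t_0$.

Since the coefficients of $f$ are non-negative, the function
$\log \Phi(x)-\max_{m \in \Delta} \langle m,x \rangle$ is bounded.
Hence there is $C>0$ such that for large $t$
\begin{equation}
(\log t-C) \Delta^{\circ} \subset \{ \Phi \leq t \}
\subset (\log t+C) \Delta^{\circ}.
\end{equation}
This implies (ii).
\end{proof}

Let $W=\CC[t] \langle \partial_t \rangle$ be the Weyl algebra. The
Gauss-Manin system of $f$, that is, the module of global sections
of $\mathcal{H}^0 f_+ \sho_T$, is
\begin{equation}
M=\Omega^n(T)[\lambda] \big/
(d-\lambda \, df \wedge) \, \Omega^{n-1}(T)[\lambda].
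\end{equation}
Here $\partial_t$ acts as $\lambda$ and $t$ acts as
$f-\partial_{\lambda}$. For $\alpha \in M$ we set
\begin{equation}
I(\alpha)=\int_{\RR_{>0}^n} e^{-\lambda f} \alpha, \qquad
J(\alpha)=\frac{1}{(2 \pi \sqrt{-1})^n}
\int_{|z_1|= \cdots =|z_n|=1} e^{-\lambda f} \alpha.
\end{equation}
The first is a function of $\lambda>0$, and the second is an entire
function of $\lambda$. They are well defined by Stokes' theorem,
because $e^{-\lambda f}$ decays rapidly on the thimble
$\RR_{>0}^n$. Both maps are $W$-linear if $\partial_t$ and $t$ act
on functions as $\lambda$ and $-d/d\lambda$. Note that
\begin{equation}\label{LAP}
J(\omega)=\sum_{k \geq 0} c_k(f) \frac{(-\lambda)^k}{k!}, \qquad
I(\phi \omega)=\lambda \int_{t_0}^{\infty}
e^{-\lambda t} v_{\phi}(t) \, dt.
\end{equation}
The function $v_{z^m}$ is positive and increasing on
$(t_0,\infty)$. So Lemma \ref{VOL} (ii) and \eqref{LAP} give
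\begin{equation}\label{GRO}
\lim_{\lambda \to +0}
\frac{\log I(z^m \omega)(\lambda)}{\log (1/\lambda)}=\deg(m).
\end{equation}

\begin{proposition}\label{CMP}
(i) The period of $f$ determines $n$ and $\Vol(\Delta^{\circ})$.
\par \noindent (ii) If $\alpha \in M$ and $J(\alpha)=0$, then
$I(\alpha)=0$.
\end{proposition}

\begin{proof}
We first show that as $\lambda \to +\infty$
\begin{align}
I(\phi \omega)(\lambda) & \sim e^{-\lambda t_0} \lambda^{-n/2}
\sum_{j \geq 0} a_j(\phi) \lambda^{-j}, \label{AS1} \\
J(\phi \omega)(-\lambda) & \sim (2\pi)^{-n} e^{\lambda t_0}
\lambda^{-n/2} \sum_{j \geq 0} a_j(\phi) (-\lambda)^{-j}.
\label{AS2}
\end{align}
The first formula follows from \eqref{EXP}, \eqref{LAP} and Watson's
lemma. On the compact torus we have ${\rm Re} \, f \leq t_0$, with
equality only if $z^m=1$ for all exponents $m$ of $f$. As the
exponents generate $\ZZ^n$, this means $z=(1, \ldots, 1)$. So
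Laplace's method at this one point computes the expansions of both
integrals. Write $\Phi=t_0+Q+R$, where $Q$ is the quadratic part.
Let $p$ be the homogeneous part of degree $2d$ of the Taylor series
of $\phi(e^x)R(x)^l/l!$, and set $b=\int_{\RR^n} p \, e^{-Q} dx$.
Parts of odd degree contribute nothing. The contribution of $p$ to
the sum in \eqref{AS1} is $(-1)^l b \lambda^{l-d}$. On the compact
torus $x$ is replaced by $\sqrt{-1} \theta$, and the contribution
is $(-1)^d b \lambda^{l-d}$. This proves \eqref{AS2}.

By \eqref{LAP}, \eqref{AS2} and $a_0(1)>0$, the period determines
$t_0$, $n$ and all $a_j(1)$. By Lemma \ref{VOL} it then determines
the function $v_1$ and the number $\Vol(\Delta^{\circ})$. This
proves (i).

For (ii) write $\alpha=\sum_{k=0}^K \lambda^k \phi_k \omega$. If
$J(\alpha)=0$, then by \eqref{AS2} the formal series
$\sum_{k,j} a_j(\phi_k) \lambda^{k-j}$ is zero. Let $v$ be the sum
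over $k$ of the $(K-k)$-fold integrals of $v_{\phi_k}$ from $t_0$.
By \eqref{EXP}, $v$ vanishes near $t_0$. Being real analytic on
$(t_0,\infty)$, it vanishes identically. Its Laplace transform is
$\lambda^{-K-1}I(\alpha)$, so that $I(\alpha)=0$.
\end{proof}

\subsection{The centrally symmetric case}

\begin{theorem}\label{SYM}
Up to monomial equivalence, there are only finitely many admissible
Laurent polynomials $f$, in any number of variables, which have a
given period and satisfy $\Delta(f)=-\Delta(f)$.
\end{theorem}

\begin{proof}
By the Blaschke-Santal\'o inequality (see \cite{Schneider}), the
product $\Vol(\Delta) \Vol(\Delta^{\circ})$ for a centrally
symmetric convex body $\Delta$ is at most the square of the volume
of the unit ball. So by Proposition \ref{CMP} (i) the period fixes
$n$ and bounds $\Vol(\Delta)$. Now apply Proposition \ref{FIX}.
\end{proof}

\subsection{The non-degenerate case}

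\begin{definition}
(Kouchnirenko \cite{Kou}) An admissible Laurent polynomial $f$ is
non-degenerate if for every proper face $\Gamma$ of $\Delta(f)$ the
polynomial $\sum_{m \in \Gamma} f_m z^m$ has no critical point in
$T$.
\end{definition}

The module $P=W \cdot J(\omega)$ depends only on the period of $f$.
It is a subquotient of $M$. Hence it is regular holonomic, and by
the monodromy theorem the eigenvalues of its monodromy at
$t=\infty$ are roots of unity. Let $N$ be the least common multiple
of their orders.

\begin{proposition}\label{DEN}
If $f$ is admissible and non-degenerate, then $N \Delta^{\circ}$ is
a lattice polytope.
\end{proposition}

\begin{proof}
First we compactify the fibers of $f$. Let $X$ be a smooth
projective toric variety whose fan refines the normal fan of
$\Delta$, and let $D_1, D_2, \ldots$ be the components of
$D=X \setminus T$. Since $0 \in \Int \Delta$, the function $f$ has a
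pole along every $D_i$. By non-degeneracy, the closure $Z$ of
$\{ f=0 \}$ in $X$ meets every $T$-orbit in $D$ transversally (see
\cite{Kh}). So near a point of $Z \cap D$ there are local
coordinates in which
\begin{equation}
D=\{ y_1 \cdots y_k=0 \}, \qquad
f=\frac{y_0}{y_1^{m_1} \cdots y_k^{m_k}} \qquad (m_i>0).
\end{equation}
Let $Y \subset X \times \CC_t$ be the closure of the graph of $f$,
and let $\pi: Y \to \CC_t$ be the projection. There are no points
of $Y$ over $D \setminus Z$. Over $Z \cap D$ it has the local
equation $y_0=t y_1^{m_1} \cdots y_k^{m_k}$. Hence $Y$ is smooth,
$\pi$ is projective, and $E=Y \setminus T$ is a normal crossing
divisor. The intersections of its components are components of the
products $(Z \cap D_{i_1} \cap \cdots \cap D_{i_k}) \times \CC_t$,
whose first factors are smooth and projective.

Let $M'$ be the $W$-module of global sections of
$\mathcal{H}^0 \pi_+ \sho_Y$, and let $\rho: M' \to M$ be the
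restriction map. The $\mathcal{D}$-module $\sho_Y(*E)/\sho_Y$ is an
iterated extension of the direct images of the structure sheaves of
the above products. Therefore the cokernel of $\rho$ is an iterated
extension of copies of $\CC[t]$. Since $\partial_t=\lambda$ acts
locally nilpotently on $\CC[t]$, we obtain
\begin{equation}\label{LOC}
\text{for every} \ \alpha \in M \ \text{there is} \ k \geq 0
\ \text{such that} \ \lambda^k \alpha \in \rho(M').
\end{equation}

Next we show that only one summand of $M'$ contributes to our
integrals. By Saito's theorems \cite{Saito1}, \cite{Saito2} on
projective direct images, $M'$ underlies a polarizable pure Hodge
module. So $M'=\bigoplus_i M_i$, where each $M_i$ underlies a simple
Hodge module over $\QQ$. Moreover the Leray spectral sequence of
$\pi$ is a spectral sequence of mixed Hodge structures. The de Rham
cohomology of a $W$-module consists only of the kernel and the
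cokernel of $\partial_t$. Hence the spectral sequence gives an
injection of mixed Hodge structures
\begin{equation}
\bigoplus_i M_i/\partial_t M_i \hookrightarrow H^n(Y;\CC).
\end{equation}
The step $F^n H^n(Y;\CC)$ of the Hodge filtration is the space of
logarithmic $n$-forms on $Y$ (see \cite{Deligne1}). It injects into
the space $\CC \omega$ of logarithmic $n$-forms on $T$. So
$F^n(M_i/\partial_t M_i)$ is non-zero for at most one $i$, and we
number the summands so that it is zero for $i \neq 0$. Now
$H^n(T;\QQ)=\QQ(-n)$, and morphisms of mixed Hodge structures are
strict for $F$. Hence for $i \neq 0$ the restriction map
\begin{equation}
M_i/\partial_t M_i \longrightarrow M/\partial_t M=H^n(T;\CC)
\end{equation}
is zero. Thus $J(\rho(\beta))$ vanishes at $\lambda=0$ for all
$\beta \in M_i$. Applying this to $t^k \beta$ $(k \geq 0)$, we see
that all the derivatives of $J(\rho(\beta))$ vanish at $\lambda=0$.
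Together with Proposition \ref{CMP} (ii), this gives
\begin{equation}\label{VAN}
J(\rho(M_i))=0, \qquad I(\rho(M_i))=0 \qquad (i \neq 0).
\end{equation}

We claim that the eigenvalues of the monodromy of $M_0$ at
$t=\infty$ are $N$-th roots of unity. If $M_0$ is supported at a
point there is nothing to prove. Otherwise it is the minimal
extension of a simple polarizable variation of $\QQ$-Hodge
structure. By Deligne \cite{Deligne1}, \cite{Deligne2}, the
underlying $\QQ$-local system is semisimple, and its isotypic
components are subvariations. So it is isotypic, and its
irreducible constituents over $\CC$ are Galois conjugate to each
other. It therefore suffices to prove the claim for one simple
subquotient of the $W$-module $M_0$. By \eqref{LOC} and
\eqref{VAN}, for some $k$ the non-zero module
$W \cdot \lambda^k J(\omega)$ is contained in both $P$ and
$J(\rho(M_0))$. Hence $P$ and $M_0$ have a common simple
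subquotient, and the claim follows.

Now fix $m \in \ZZ^n$. By \eqref{LOC} and \eqref{VAN} there are
$k \geq 0$ and $\beta \in M_0$ such that
$\lambda^k I(z^m \omega)=I(\rho(\beta))$. By the claim, $\beta$ is
annihilated by a non-zero operator
$L=\sum_{j=0}^l p_j(t) \partial_t^j$ of some order $l$ which is
regular singular at $t=\infty$ with exponents in $\frac{1}{N} \ZZ$.
Multiplying $L$ by a power of $t$, we may assume that
$e:=\deg p_l \geq l$. Fuchs' condition reads
$\deg p_j \leq e-l+j$. The terms $t^i \partial_t^j$ of $L$ with
$i-j=e-l$ add up to $t^{e-l}b(t \partial_t)$, where the indicial
polynomial $b$ has degree $l$ and roots in $\frac{1}{N} \ZZ$.
Substitute $\partial_t=\lambda$ and $t=-d/d\lambda$, and set
$\vartheta=\lambda \, d/d\lambda=-t \partial_t-1$. Then
\begin{equation}
\partial_t^{e-l}L=\sum_{h \geq 0} \lambda^h b_h(\vartheta),
\qquad \deg b_h \leq e,
\end{equation}
where $b_0(\vartheta)=\partial_t^{e-l}t^{e-l}b(t \partial_t)$ has
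degree $e$ and roots in $\frac{1}{N} \ZZ$. So
$\lambda^k I(z^m \omega)$ satisfies an equation which is regular
singular at $\lambda=0$ with exponents in $\frac{1}{N} \ZZ$. Near
$\lambda=0$ it is therefore a finite sum of terms
$\lambda^c (\log \lambda)^j \psi(\lambda)$ with
$c \in \frac{1}{N} \ZZ$ and $\psi$ holomorphic. By \eqref{GRO} we
conclude that $N \deg(m) \in \ZZ$.

Finally let $x$ be a vertex of $\Delta^{\circ}$. On the cone over
the corresponding facet of $\Delta$ we have
$\deg(m)=\langle m,x \rangle$. The lattice points of this
$n$-dimensional cone generate $\ZZ^n$. Hence $Nx \in \ZZ^n$.
\end{proof}

\begin{theorem}\label{FIN}
Up to monomial equivalence, there are only finitely many
non-degenerate admissible Laurent polynomials, in any number of
variables, with a given period.
\end{theorem}

\begin{proof}
The period determines $N$, and by Proposition \ref{CMP} (i) also
$n$ and $\Vol(N \Delta^{\circ})$. By Proposition \ref{DEN} the
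polytope $N \Delta^{\circ}$ is a lattice polytope. So Proposition
\ref{FIX} applies.
\end{proof}

Consider a random walk on $\ZZ^n$ of mean zero, with finitely many
steps which generate $\ZZ^n$. The generating function of its steps
is an admissible Laurent polynomial whose positive critical point
is $(1, \ldots, 1)$. A monomial equivalence between two such
polynomials fixes this point, and so lies in $GL_n(\ZZ)$. Thus
Theorems \ref{SYM} and \ref{FIN} give the following result.

\begin{corollary}
Up to $GL_n(\ZZ)$, only finitely many such walks with given return
probabilities are symmetric or have a non-degenerate generating
function.
\end{corollary}

\begin{remark}
If $\Delta$ is simplicial and its vertices are the only exponents
of $f$ on its boundary, then the exponents on each proper face are
linearly independent, and $f$ is non-degenerate. Hence Theorem
\ref{FIN} applies to the standard mirrors $\sum_v z^v$ of the
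$\QQ$-factorial toric Fano varieties whose primitive ray generators
$v$ generate the lattice. Only finitely many of these varieties
have mirrors with a given period.
\end{remark}

\end{document}
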